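# COMPLETENESS OF THE FIRST INTEGRALS OF THE PERIODIC VOLTERRA CHAIN

Claude

*Autonomous unpublished manuscript*

For every period $n\ge3$ we prove that each rational, algebraic or elementary first integral of the Volterra chain depends on $\lfloor n/2\rfloor+1$ explicit polynomials. The same holds for first integrals that are meromorphic near the origin, and for continuous or measurable first integrals of positive solutions. The proof rests on a sum-of-squares formula, which shows that the Hamiltonian has a positive definite Hessian in the action variables on every regular torus. For period five, a fourth first integral exists locally but cannot be elementary.

**1. Introduction.** We study the periodic Volterra chain
$$u_i'=u_i(u_{i+1}-u_{i-1}),\qquad u_{i+n}=u_i,\quad n\ge 3. \tag{1}$$
Put $g=\lfloor (n-1)/2\rfloor$. Let $I_k$ be the sum of all products of $k$ distinct variables $u_i$ no two of which are cyclic neighbours, with $I_0=1$. Let $B=u_1u_2\cdots u_n$, and for even $n$ let $B_1=u_1u_3\cdots u_{n-1}$, $B_2=u_2u_4\cdots u_n$. The list
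$$\mathcal I=(I_1,\dots,I_g,B)\quad(n\text{ odd}),\qquad \mathcal I=(I_1,\dots,I_g,B_1,B_2)\quad(n\text{ even})$$
consists of $r=n-g=\lfloor n/2\rfloor+1$ classical first integrals [1–3].

Belskiy [4], complementing [5], derived first integrals $H_3,H_4,H_5$ of degrees 3, 4, 5 from those of the Toda chain. He also reduced the chain of period 5 to two equations, which he integrated further under additional conditions. This raises the question of whether any construction can give a first integral independent of $\mathcal I$. Hegedűs [6] proved that the ring of polynomial first integrals is generated by $\mathcal I$, which covers all the $H_m$. Zieliński [7] determined the rational first integrals for $n=4$. We know of no such result for rational first integrals when $n\ge5$, or for elementary ones. The algebraic integrability of (1), proved in [3], does not settle the question, because a linear flow on a torus may have first integrals of its own.

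Section 2 collects the known spectral facts that we need. Section 3 proves that the Hamiltonian $I_1$ is strictly convex in the actions near every regular torus (Theorem 1). Section 4 contains the main result, the description of the first integrals for all periods (Theorem 2). Section 5 treats period 5.

The closest predecessor of Theorem 1 is the convexity theorem of Henrici and Kappeler [8] for the Toda chain, which has a different Poisson bracket and different actions. For even $n$, the absence of resonances on almost all tori could also be extracted from [8] through the Toda substitution used in [4]. For odd $n$ that substitution lands in a null set of the Toda phase space, so generic statements do not transfer. Our proof treats both parities together and needs no Birkhoff normal form. It borrows an argument about common zeros from Bikbaev and Kuksin [9], and a related Hessian formula for the Korteweg–de Vries equation appears in [10]. The idea that nondegenerate frequencies exclude further integrals is Poincaré's.

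**2. Spectral identities and invariant tori.** The material of this section is known in various forms [1, 3, 11, 12]. We derive it in the normalization used later. A prime denotes the time derivative, and a dot denotes the derivative in the spectral variable.

Consider the Poisson bracket
$$\{u_i,u_j\}=u_iu_j(\delta_{j,i+1}-\delta_{j,i-1}),$$
with indices modulo $n$, and put $X_kf=\{f,I_k\}$ for $1\le k\le g$. System (1) is the vector field $X_1$. The functions $B,B_1,B_2$ are Casimir functions.

Let $\sigma=1$ for odd $n$ and $\sigma=0$ for even $n$, so that $n=2g+2-\sigma$. Define
$$T_i(\lambda)=\begin{pmatrix}\lambda&-u_i\\1&0\end{pmatrix},\qquad M_i=T_{i+n-1}\cdots T_i=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}.$$
Then $\det M_i=B$, and expanding the trace gives
$$\Delta(\lambda)=a_i+d_i=\sum_k(-1)^kI_k\lambda^{n-2k}.$$
The lower row of $M_1$ is $c_1=K_2$, $d_1=-u_1K_3$, where the monic polynomials $K_i$ satisfy
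$$K_{n+1}=1,\qquad K_n=\lambda,\qquad K_i=\lambda K_{i+1}-u_iK_{i+2}. \tag{2}$$
By parity, the formulas
$$P(x)=\lambda^\sigma\Delta,\qquad U(x)=\lambda^{\sigma-1}c_1,\qquad W(x)=\lambda^\sigma(a_1-d_1),\qquad R(x)=P^2-4Bx^\sigma$$
define polynomials in $x=\lambda^2$. Here $U$ is monic of degree $g$, and
$$P=x^{g+1}-I_1x^g+\dots+(-1)^gI_gx+P(0),$$
where $P(0)=0$ for odd $n$ and $P(0)=(-1)^{g+1}(B_1+B_2)$ for even $n$.

Let $x_1,\dots,x_g$ be the zeros of $U$, and put $y_j=W(x_j)$. Since $a_1d_1=B$ at the zeros of $c_1$, the points $p_j=(x_j,y_j)$ lie on the curve $y^2=R(x)$. On this curve we use the differentials
$$\varphi_l=(-1)^l\,\frac{x^{g-l}\,dx}{y},\qquad 1\le l\le g.$$
They are holomorphic when $R$ has simple zeros.

Let $\Omega=(0,\infty)^n$. For $u\in\Omega$ we apply the Floquet theory of the periodic Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{u_i}$ ([13]; [14, Ch. 7]). It states that the zeros of $\Delta^2-4B$ are real and satisfy
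$$\lambda_1<\lambda_2\le\lambda_3<\dots<\lambda_{2n-2}\le\lambda_{2n-1}<\lambda_{2n},$$
and that $c_1$ has one zero in each interval $[\lambda_{2j},\lambda_{2j+1}]$. In the variable $x$, this means that the zeros of $R$ and $U$ satisfy
$$0\le e_0<e_1\le e_2<\dots<e_{2g-1}\le e_{2g}<e_{2g+1},\qquad x_j\in[e_{2j-1},e_{2j}].$$
In particular, the $x_j$ are positive, distinct and analytic on $\Omega$.

We call $(e_{2j-1},e_{2j})$ the $j$-th *gap*. The real points of the curve above $[e_{2j-1},e_{2j}]$ form an oval $O_j$, which is a single point if the gap is empty. A *level set* means a nonempty fibre of $\mathcal I$ in $\Omega$. It is *regular* if $R$ has simple zeros.

**Lemma 1.** *We have $\{I_k,I_l\}=0$. At points where the $x_j$ are distinct and the $y_j$ are nonzero,*
$$\sum_{j=1}^g(-1)^l\,\frac{x_j^{g-l}}{y_j}\,X_kx_j=\delta_{kl},\qquad 1\le k,l\le g. \tag{3}$$

**Proof.** In this proof $a_i,b_i,c_i,d_i$ are evaluated at a second parameter $\mu$. The identity $M_{i+1}T_i=T_iM_i$ reads
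$$\mu a_{i+1}+b_{i+1}=\mu a_i-u_ic_i,\qquad u_i(d_i-a_{i+1})=\mu b_i,$$
$$\mu c_{i+1}+d_{i+1}=a_i,\qquad b_i=-u_ic_{i+1}.$$
Only the second column of $T_i$ contains $u_i$, so $u_i\,\partial\Delta(\mu)/\partial u_i=d_i$. The third relation gives $\mu c_{i+1}=\Delta(\mu)-d_i-d_{i+1}$. Therefore
$$\{u_i,\Delta(\mu)\}=u_i(d_{i+1}-d_{i-1})=-\mu u_i(c_{i+1}-c_i).$$
Put
$$V_i=\frac1{\lambda^2-\mu^2}\begin{pmatrix}\mu a_i&\lambda b_i\\ \lambda c_i&\mu d_i\end{pmatrix}-\begin{pmatrix}0&0\\0&c_i\end{pmatrix}.$$
The four relations give
$$V_{i+1}T_i(\lambda)-T_i(\lambda)V_i=\begin{pmatrix}0&u_i(c_{i+1}-c_i)\\0&0\end{pmatrix}=\frac1\mu\{T_i(\lambda),\Delta(\mu)\}.$$
Hence $\{M_1(\lambda),\Delta(\mu)\}=\mu[V_1,M_1(\lambda)]$. Taking the trace proves the first assertion.

Now take the lower left entry at $\lambda^2=x_j$ and put $z=\mu^2$. We get
$$\{U(x),P(z)\}\big|_{x=x_j}=\frac{y_j\,zU(z)}{x_j-z},\qquad\text{so}\qquad \{x_j,P(z)\}=\frac{y_j\,zU(z)}{(z-x_j)\dot U(x_j)}.$$
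By Lagrange interpolation, $\sum_jx_j^{g-l}y_j^{-1}\{x_j,P(z)\}=z^{g+1-l}$. Comparing powers of $z$ gives (3). ∎

**Lemma 2.** (a) *A point $u\in\Omega$ is recovered from $\mathcal I,p_1,\dots,p_g$ by rational formulas with nonvanishing denominators. The $n$ functions $\mathcal I,x_1,\dots,x_g$ are algebraically independent.*

(b) *The map $\mathcal I:\Omega\to(0,\infty)^r$ is proper. The nonregular level sets lie in an algebraic hypersurface.*

(c) *The map $u\mapsto(p_1,\dots,p_g)$ is a diffeomorphism of each regular level set onto $O_1\times\dots\times O_g$. These level sets form a locally trivial analytic family over an open subset of $\mathbb R^r$.*

**Proof.** (a) The polynomial $Z(x)=\lambda^\sigma d_1=(P-W)/2$ has degree $g$ and leading coefficient $-u_1$. Its value at $x_j$ is $(P(x_j)-y_j)/2$. Its value at $0$ is $0$ for odd $n$, and by (2) it is $(-1)^{g+1}B_1$ for even $n$. Interpolation therefore determines $Z$, and hence $u_1$ and $K_3$.

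The $x_j$ determine $K_2$. For $i=2,\dots,n-1$ in turn, the difference $K_i-\lambda K_{i+1}=-u_iK_{i+2}$ determines $u_i$ and $K_{i+2}$. Finally, $I_1$ determines $u_n$. Thus the $n$ independent variables $u_i$ are algebraic over $\mathbb C(\mathcal I,x_1,\dots,x_g)$, which proves the second assertion.

(b) Properness follows from $B/I_1^{n-1}\le u_i\le I_1$. For fixed $P$, the polynomial $R=x^\sigma(P^2/x^\sigma-4B)$ has simple zeros for all but finitely many $B$. By (a), its discriminant is therefore a nonzero polynomial in $u$.

(c) Near a value of $\mathcal I$ with regular level set, the tuples $(\mathcal I,p_1,\dots,p_g)$ with $p_j\in O_j$ form an $n$-dimensional analytic torus bundle. By (a), the map from the corresponding part of $\Omega$ to this bundle has an analytic left inverse. It is therefore a diffeomorphism onto an open set. The image of a level set is then open and compact in the connected fibre, so it is the whole fibre. ∎

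**3. Convexity of the Hamiltonian.** Consider a regular level set. On $O_j$ we have $|y|<|P|$. Orient $O_j$ so that $x$ increases where $yP>0$, and put
$$J_j=\frac1{2\pi}\oint_{O_j}\operatorname{artanh}\frac yP\;\frac{dx}x .$$
Deform the ovals slightly, on the complex curve, into contours $\gamma_j$ whose projections are disjoint loops around the closures of the gaps. These projections can be kept fixed under small changes of $\mathcal I$.

Keep the Casimir functions fixed. Let $\delta=\sum_l\alpha_l\,\partial/\partial I_l$ with real constants $\alpha_l$, and put
$$A=\delta P=\sum_{l=1}^g(-1)^l\alpha_lx^{g+1-l},\qquad Q=\dot P-\frac{\sigma P}{2x}.$$
The polynomial $Q$ has degree $g$ and leading coefficient $n/2$. Direct differentiation gives
$$\delta\operatorname{artanh}\frac yP=\frac Ay,\qquad \frac{d}{dx}\operatorname{artanh}\frac yP=\frac Qy,\qquad x\dot R-\sigma R=2xPQ. \tag{4}$$

By the first identity, $2\pi\,\partial J_j/\partial I_l=\oint_{O_j}\varphi_l$. By Lemmas 1 and 2, the commuting fields $X_k$ are dual to the closed forms $\sum_jp_j^*\varphi_l$ on the torus. Hence the vectors $2\pi(\partial J_j/\partial I_l)_{l=1}^g$ form a basis of the period lattice of these fields. The matrix $(\partial J_j/\partial I_l)$ is therefore invertible, and the $J_j$ are action variables. In the corresponding angles $\theta_j$, system (1) becomes
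$$\theta_j'=\nu_j,\qquad \nu_j=\partial I_1/\partial J_j .$$

By the second identity in (4), the integral of $Q/\sqrt R$ over each gap is zero. So $Q$ has exactly one zero $\xi_k$ in the $k$-th gap, and this zero is simple. Note that $\xi_k>0$ and $R(\xi_k)>0$.

**Theorem 1.** *For every $n\ge3$ and every regular level set there are numbers $\rho_1,\dots,\rho_g>0$ such that, for all $\delta$,*
$$\sum_{j,k=1}^g\frac{\partial^2I_1}{\partial J_j\partial J_k}\,\delta J_j\,\delta J_k=\sum_{k=1}^g\rho_k\,\frac{A(\xi_k)^2}{\xi_kR(\xi_k)} . \tag{5}$$
*In particular, the Hessian of $I_1$ in the actions is positive definite.*

**Proof.** Denote the left side of (5) by $\mathcal H$, and introduce the linear functional
$$\Lambda(f)=\frac1{2\pi}\sum_{j=1}^g\nu_j\oint_{\gamma_j}f(x)\,\frac{dx}y .$$

*Step 1: the Hessian as a value of $\Lambda$.* We have $\alpha_1=\delta I_1=\sum_j\nu_j\,\delta J_j=\Lambda(A/x)$ for all $\alpha$. Hence
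$$\Lambda(x^k)=0\quad(0\le k\le g-2),\qquad \Lambda(x^{g-1})=-1. \tag{6}$$
Apply $\delta$ to the identity $\alpha_1=\sum_j\nu_j\,\delta J_j$. Since $\delta(1/y)=-PA/y^3$, we obtain
$$\mathcal H=\sum_j\delta\nu_j\,\delta J_j=-\sum_j\nu_j\,\delta^2J_j=\Lambda\!\left(\frac{A^2P}{xR}\right). \tag{7}$$

*Step 2: an auxiliary polynomial.* The expression
$$S(x,z)=\frac{R(z)-R(x)+\frac12(x-z)\bigl(\dot R(x)+\dot R(z)\bigr)}{(x-z)^2}$$
is an antisymmetric polynomial in $x$ and $z$. It satisfies Weierstrass's classical identity
$$\frac{S(x,z)}{y(x)y(z)}=\frac1{y(x)}\,\frac{\partial}{\partial z}\frac{y(z)}{x-z}+\frac1{y(z)}\,\frac{\partial}{\partial x}\frac{y(x)}{x-z}, \tag{8}$$
which is checked by differentiation.

Define the real polynomial $N(z)=\Lambda(S(\cdot,z))$. For $z$ off the contours put $G(z)=\Lambda(1/(x-z))$. By (8),
$$N=R\dot G+\tfrac12\dot RG .$$
By (6), $G(z)=z^{-g}+O(z^{-g-1})$ at infinity, so $N$ is monic of degree $g+1$. At a zero $e$ of $R$ we get
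$$\Lambda\!\left(\frac1{x-e}\right)=\frac{2N(e)}{\dot R(e)}. \tag{9}$$

The integral of (8) over $\gamma_j\times\gamma_k$ vanishes. For $j=k$ this follows from antisymmetry. For $j\ne k$ it holds because each term on the right is a derivative of a single-valued function along one of the contours. Consequently $\oint_{\gamma_k}N\,dx/y=0$. That is, the integral of $N/\sqrt R$ over each gap is zero.

*Step 3: residues.* The polynomial $A^2P/x$ has degree at most $3g$ and vanishes at $0$. The polynomial part of $A^2P/(xR)$ thus has degree at most $g-2$, and $\Lambda$ annihilates it by (6). At a nonzero root $e$ of $R$, (4) gives $\dot R(e)=2P(e)Q(e)$. Expanding (7) in partial fractions and using (9), we find
$$\mathcal H=\sum_{e\ne0}\frac{2A(e)^2P(e)N(e)}{e\,\dot R(e)^2}=\sum_{e\neq0}\operatorname*{Res}_{x=e}\frac{A^2N}{xQR}.$$
The last rational function is regular at $0$ and is $O(x^{-2})$ at infinity. Its only other possible poles are the $\xi_k$. The residue theorem gives (5) with
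$$\rho_k=-N(\xi_k)/\dot Q(\xi_k).$$

*Step 4: the signs.* For real $s$, the integral of $(N-sQ)/\sqrt R$ over each gap is zero. So $N-sQ$ changes sign in each of the $g$ gaps. Since its degree is $g+1$, all its zeros are real.

Thus $N/Q$ takes no real value in the open upper half-plane. As $N/Q\sim 2x/n$ at infinity, its imaginary part is positive there. Its residues $-\rho_k$ are therefore nonpositive.

To exclude $\rho_k=0$ we argue as in [9]. If $N(\xi_k)=0$, choose $s$ so that $N-sQ$ has a multiple zero at $\xi_k$. Because it changes sign in the $k$-th gap, it has at least three zeros there, counted with multiplicity. It then has at least $g+2$ zeros in all, which is impossible. Hence $\rho_k>0$.

Finally, if $\delta\ne0$, then $A/x$ is a nonzero polynomial of degree at most $g-1$. It cannot vanish at all the $\xi_k$, so $\mathcal H>0$. ∎

Call a regular level set *nonresonant* if $\nu_1,\dots,\nu_g$ are linearly independent over $\mathbb Q$. Every trajectory on such a level set is dense in it. By Theorem 1, the frequencies and the Casimir functions are local coordinates on the space of regular level sets. Together with Lemma 2, this gives the following.

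**Corollary 1.** *Almost every point of $\Omega$ lies on a nonresonant level set.*

**4. First integrals for an arbitrary period.** A first integral on $\Omega$ is a real function that is constant on trajectories. A meromorphic first integral is a meromorphic function $f$ on a domain of $\mathbb C^n$ with $X_1f=0$. We say that $f$ *depends on $\mathcal I$* if $df\wedge d\mathcal I_1\wedge\dots\wedge d\mathcal I_r=0$.

A function is *elementary* if it lies in the last field of a tower
$$\mathbb C(u)=F_0\subset F_1\subset\dots\subset F_m$$
of fields of meromorphic functions on some domain, however small. Each step adjoins an algebraic element, an exponential or a logarithm over the preceding field.

**Theorem 2.** *For every period $n\ge3$ the following statements hold.*

(a) *Every measurable first integral on $\Omega$ coincides almost everywhere with a function of $\mathcal I$.*

(b) *Every continuous first integral on $\Omega$ is a continuous function of $\mathcal I$.*

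(c) *Every first integral that is meromorphic in a domain of $\mathbb C^n$ containing the origin, or containing a level set, depends on $\mathcal I$.*

(d) *The field of rational first integrals is $\mathbb C(\mathcal I)$. Every algebraic first integral is algebraic over $\mathbb C(\mathcal I)$.*

(e) *Every elementary first integral depends on $\mathcal I$.*

**Proof.** (a) Replacing $f$ by $\arctan f$, we may assume that it is bounded. Use local coordinates $(\mathcal I,\theta)$ near a regular level set. For almost all values of $\mathcal I$, the Fourier coefficients of $f$ in $\theta$ satisfy $f_m=e^{i(m\cdot\nu)t}f_m$ for all $t$. By Corollary 1, $f_m=0$ almost everywhere when $m\ne0$.

(b) The function $f$ is constant on each nonresonant level set. By Corollary 1, Lemma 2(c) and continuity, it is constant on each regular level set.

Now let $u,v$ lie on the same, arbitrary, level set. Choose points $u^m\to u$ on regular level sets. The ovals of $u^m$ converge to the possibly degenerate ovals of $u$. By Lemma 2(c), we can choose $v^m$ on the level set of $u^m$ with $p_j(v^m)\to p_j(v)$ for all $j$. By properness, a subsequence of $v^m$ converges in $\Omega$, and by Lemma 2(a) its limit is $v$. Since $f(u^m)=f(v^m)$, we get $f(u)=f(v)$.

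Thus $f=\tilde f\circ\mathcal I$. The proper map $\mathcal I$ is closed, so $\tilde f$ is continuous on $\mathcal I(\Omega)$.

(c) By Lemma 2(a), the functions $\mathcal I,x_1,\dots,x_g$ are local coordinates near a generic point of $\mathbb C^n$. In these coordinates (3) reads
$$\frac{\partial}{\partial x_j}=\sum_{l=1}^g(-1)^l\,\frac{x_j^{g-l}}{y_j}\,X_l. \tag{10}$$
So $f$ depends on $\mathcal I$ if and only if $X_kf=0$ for all $k$.

A neighbourhood of the origin contains all level sets with small $I_1$. In either case of (c), properness shows that the domain contains a nonempty open set $\Omega_0\subset\Omega$ that is a union of level sets.

Take a point $u\in\Omega_0$ on a nonresonant level set at which $f$ is holomorphic. Its trajectory is analytic and is not contained in the polar set of $f$, so it meets that set only at isolated times. Then $f(u(t))$ is meromorphic in $t$ with zero derivative, and hence constant. Since the trajectory is dense in the torus, $f$ is constant on the torus near $u$. Therefore $X_kf(u)=0$ for all $k$. Such points are dense in $\Omega_0$, and the identity theorem gives $X_kf\equiv0$.

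(d) Let $f$ be a rational first integral. By Lemma 2(a),
$$f=\sum_{Y\subset\{1,\dots,g\}}f_Y\prod_{j\in Y}y_j,\qquad f_Y\in\mathbb C(\mathcal I,x_1,\dots,x_g).$$
The polynomial $R$ has simple zeros over $\mathbb C(\mathcal I)$. Hence no nonempty product of distinct $R(x_j)$ is a square, and this representation is unique.

By (c), $\partial f/\partial x_j=0$ for all $j$. These derivations preserve the form of each summand, so each summand is independent of all the $x_j$. The same is then true of its square $f_Y^2\prod_{j\in Y}R(x_j)$. For $Y\neq\varnothing$ this forces $f_Y=0$, again because the zeros of $R$ are simple. Hence $f=f_\varnothing\in\mathbb C(\mathcal I)$.

If $f$ is an algebraic first integral, apply $X_1$ to its monic minimal equation over $\mathbb C(u)$. By minimality, all coefficients of that equation are first integrals, so they lie in $\mathbb C(\mathcal I)$.

(e) We use the standard technique for elementary towers [15, 16]. Every field of a tower is stable under all the $X_k$. Call such a field *good* if each first integral in it is annihilated by all the $X_k$. By (d), $\mathbb C(u)$ is good. The argument with the minimal equation shows that an algebraic extension of a good field is good.

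Let $F$ be good, and let $\tau=\ln v$ or $\tau=e^v$, with $v\in F$, be transcendental over $F$. We must show that $F(\tau)$ is good, so we may assume that it contains a first integral $f\notin F$. Write $f$ as an element of $F$ times a product of nonzero integer powers of distinct monic irreducible polynomials $h\in F[\tau]$. Since $X_1$ preserves $F[\tau]$, the equation $X_1f/f=0$ shows that each $h$ divides $X_1h$. We now construct a first integral $s$ of a simple form.

- Suppose $\tau=\ln v$, and take a factor $h=\tau^m+h_1\tau^{m-1}+\cdots$. Then $\deg X_1h<m$, so $X_1h=0$. Hence $s=m\tau+h_1$ is a first integral. Put $\ell=s$.
- Suppose $\tau=e^v$. A factor $h$ of degree $m$ satisfies $X_1h=m(X_1v)h$. If some factor $h$ differs from $\tau$, its constant term $h_0$ is nonzero, and $s=\tau^m/h_0$ is a first integral. Otherwise $s=f$ is itself a monomial in $\tau$. Put $\ell=\ln s$.

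In both cases $\ell$ is elementary, $X_1\ell=0$, and the functions $\beta_k=X_k\ell$ lie in $F$. The fields $X_k$ commute, so $X_1\beta_k=0$. As $F$ is good, the $\beta_k$ are locally functions of $\mathcal I$ alone.

Fix generic values of $\mathcal I,x_2,\dots,x_g$. By (10), $\ell$ becomes an elementary primitive, in the variable $x_1$, of the holomorphic differential $\sum_k\beta_k\varphi_k$.

Liouville's theorem [15] states that an algebraic differential with an elementary primitive has the form $dw_0+\sum\kappa_i\,dw_i/w_i$, with algebraic functions $w_i$ and constants $\kappa_i$. We may take the $\kappa_i$ linearly independent over $\mathbb Q$. If such a differential has no poles, its residues show that the $w_i$ with $i\ge1$ are constant, and then $w_0$ is constant too. Therefore all $\beta_k$ vanish, and $X_ks=0$ for all $k$.

Finally, write any first integral in $F(s)$ as a reduced fraction $p(s)/q(s)$ with $q$ monic. From $qX_1p=pX_1q$ and $\deg X_1q<\deg q$ we get $X_1q=X_1p=0$. The coefficients of $p$ and $q$ are thus first integrals in $F$, so $F(s)$ is good. Its algebraic extension $F(\tau)$ is good as well. Induction along the tower completes the proof. ∎

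**Remark.** The proof of (e) also works for a single nonresonant value of $\mathcal I$. The argument in (c) shows that a rational first integral on that torus is constant. The same induction then shows that an elementary first integral on it is constant.

Statements (c) and (e) are sharp. By (3), the classical Abelian sums
$$\Theta_l=\sum_{j=1}^g\int^{p_j}\varphi_l,\qquad 2\le l\le g, \tag{11}$$
are local holomorphic first integrals. Together with $\mathcal I$ they give $n-1$ independent ones. So for $n\ge5$, statement (c) fails in a small ball around a generic point, and (e) fails if quadratures are allowed. Since $r=n-1$ only when $g=1$, we also obtain the following.

**Corollary 2.** *The largest number of functionally independent elementary first integrals of (1) is $\lfloor n/2\rfloor+1$. A full set of $n-1$ such integrals exists exactly when $n=3$ or $n=4$.*

**5. The chain of period 5.** In the notation of [4], the list $\mathcal I$ consists of
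$$B=u_1u_2u_3u_4u_5,\qquad C=u_1+\dots+u_5,\qquad D=u_1u_3+u_1u_4+u_2u_4+u_2u_5+u_3u_5 .$$
By Theorem 2, the field of rational first integrals is $\mathbb C(B,C,D)$. The polynomials of Section 2 are
$$P=x^3-Cx^2+Dx,\qquad R=P^2-4Bx,$$
$$U=x^2-(u_2+u_3+u_4)x+u_2u_4,\qquad W=P+2u_1x(x-u_3-u_4).$$
Let $x_1,x_2$ be the roots of $U$. The fourth first integral (11) is
$$\Theta_2=\int^{x_1}\frac{dx}{\sqrt{R(x)}}+\int^{x_2}\frac{dx}{\sqrt{R(x)}},\qquad \sqrt{R(x_j)}=W(x_j).$$
No elementary function can replace it. Moreover, by the remark above, the two-dimensional reduced system of [4] has no nonconstant elementary first integral for almost all values $(B,C,D)$ taken by positive solutions. For these values, that reduction cannot be continued by elementary first integrals.

The degenerate case $u_2\equiv0$ is different. It was reduced in [4] to the equation
$$u_1''=(3u_1-C)u_1'-u_1(u_1^2-Cu_1+D),$$
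which was treated there when $D=2C^2/9$. This restriction is unnecessary. The classical Riccati substitution $u_1=-w'/w$ turns the equation into
$$w'''+Cw''+Dw'=0,$$
so its solutions are elementary for all $C$ and $D$.

**6. Conclusion.** The $\lfloor n/2\rfloor+1$ classical polynomials account for all rational, algebraic and elementary first integrals of the periodic Volterra chain. They also account for all continuous and measurable first integrals of its positive solutions. This extends the description previously known for polynomials [6] and, in period four, for rational functions [7]. We make no claim about continuous first integrals of solutions with mixed signs.

Formula (5) also verifies the nondegeneracy and convexity hypotheses of the Kolmogorov–Arnold–Moser and Nekhoroshev theorems. These theorems therefore apply near every regular torus of the chain, on its symplectic leaf, for every period.

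**Literature**

1. M. Kac, P. van Moerbeke, On some periodic Toda lattices, Proc. Nat. Acad. Sci. USA 72 (1975), 1627–1629.
2. S. V. Manakov, Complete integrability and stochastization of discrete dynamical systems, Zh. Eksp. Teor. Fiz. 67 (1974), 543–555.
3. R. L. Fernandes, P. Vanhaecke, Hyperelliptic Prym varieties and integrable systems, Comm. Math. Phys. 221 (2001), 169–196.
4. D. V. Belskiy, First integrals for the Volterra chain, arXiv:2603.27378.
5. V. E. Adler, A. B. Shabat, On some exact solutions of the Volterra chain, Teoret. Mat. Fiz. 201 (2019), 37–53.
6. P. Hegedűs, The constants of the Volterra derivation, Cent. Eur. J. Math. 10 (2012), 969–973.
7. J. Zieliński, The field of rational constants of the Volterra derivation, Proc. Estonian Acad. Sci. 63 (2014), 133–135.
8. A. Henrici, T. Kappeler, Nekhoroshev theorem for the periodic Toda lattice, arXiv:0812.4912.
9. R. F. Bikbaev, S. B. Kuksin, On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever, Lett. Math. Phys. 28 (1993), 115–122.
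10. G. Huang, Long-time stability of KdV actions near finite-gap tori under Hamiltonian perturbations, arXiv:2610.34601.
11. A. P. Veselov, A. V. Penskoi, On algebro-geometric Poisson brackets for the Volterra lattice, arXiv:math-ph/0010027.
12. D. V. Belskiy, Volterra periodic chain, arXiv:2604.09977.
13. P. van Moerbeke, The spectrum of Jacobi matrices, Invent. Math. 37 (1976), 45–81.
14. G. Teschl, Jacobi Operators and Completely Integrable Nonlinear Lattices, Amer. Math. Soc., Providence, 2000.
15. M. Rosenlicht, Integration in finite terms, Amer. Math. Monthly 79 (1972), 963–972.
16. M. J. Prelle, M. F. Singer, Elementary first integrals of differential equations, Trans. Amer. Math. Soc. 279 (1983), 215–229.
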